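\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gc}{\gamma_{\mathsf{c}}}
\newcommand{\gu}{\gamma_{\mathsf{u}}}

\begin{document}

\title[Uniqueness of maximal hard-core thinnings]{A short proof of uniqueness
for maximal hard-core thinnings beyond the percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirsch and Last showed that the locally volume-maximal hard-core thinnings of a
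Poisson Boolean model of balls are unique in distribution up to an intensity
strictly above the percolation threshold. We give a short and complete proof.
The hard step of the original argument is to prolong two clusters towards a
pivotal ball without letting them touch. We avoid this step by inserting one
fixed ring of balls, which is allowed to touch both clusters in any way. The
proof applies to every bounded radius distribution without atoms, and to weights
other than the volume.
\end{abstract}

\maketitle

\section{Introduction}
\label{introSec}

One way to obtain a dense random packing is to start from overlapping random
particles and to keep a non-overlapping subfamily of the largest possible volume.
Hirsch and Last~\cite{HL} developed the theory of such maximal thinnings for
stationary processes in $\R^d$. If the particles do not percolate, then the
optimization splits into finite problems and uniqueness is easy. The deepest of
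the six theorems in~\cite{HL} says that for Poisson balls uniqueness persists
beyond the percolation threshold. This is \cite[Theorem~5]{HL}, and it is the
result that we reprove here.

Let $d\ge2$, and let $\nu$ be a probability measure on $(0,\infty)$ with bounded
support. We identify the closed ball $B_r(x)\subset\R^d$ with the pair $(x,r)$
and put $\mu(\dd(x,r))=\dd x\,\nu(\dd r)$. The \emph{Poisson Boolean model} of
intensity $\gamma>0$ is the Poisson process $\Phi$ of balls with intensity measure
$\gamma\mu$. A \emph{configuration} is a locally finite set of balls. Its
\emph{components} are those of the graph in which two balls are adjacent if they
intersect, and it \emph{percolates} if some component is infinite. The critical
intensity $\gc$ is the supremum of all $\gamma$ for which $\Phi$ almost surely
does not percolate. It is classical that $0<\gc<\infty$, see
\cite[Chapter~3]{MR}.

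A measurable function $h:(0,\infty)\to[0,\infty)$ assigns to the ball $K=B_r(x)$
the \emph{weight} $h(K)=h(r)$. A configuration is \emph{hard-core} if its balls
have disjoint interiors. As in~\cite{HL}, a hard-core subset $\psi$ of a
configuration $\varphi$ is a \emph{locally $h$-maximal thinning} of $\varphi$ if
\begin{equation}
\label{maxEq}
\sum_{K\in\psi'\setminus\psi}h(K)<\sum_{K\in\psi\setminus\psi'}h(K)
\end{equation}
for every hard-core $\psi'\subset\varphi$ such that the symmetric difference
$\psi\Delta\psi'$ is finite and non-empty.

\begin{theorem}
\label{mainThm}
Assume that $\nu(\{r:h(r)=t\})=0$ for every $t\ge0$. Then there is $\gu>\gc$ such
that for each $\gamma<\gu$, almost surely, $\Phi$ has exactly one locally
$h$-maximal thinning. This thinning is a measurable and translation-covariant
function of $\Phi$. In particular, stationary locally $h$-maximal thinnings of
$\Phi$ exist, and they all have the same distribution.
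\end{theorem}

If $h$ is the volume, then the assumption just says that $\nu$ has no atoms. Hence
Theorem~\ref{mainThm} contains \cite[Theorem~5]{HL}, where $\nu$ is required to
have a support bounded away from $0$ and $\infty$, and a density bounded below on
that support. For $d=1$ one has $\gc=\infty$, so there is no supercritical regime.

We keep the overall plan of~\cite{HL}. Certain balls, called dispensable there,
belong to no locally maximal thinning, and one shows that deleting them strictly
raises the percolation threshold. This is done by comparing two partial
derivatives of a crossing probability. The method goes back to
Menshikov~\cite{Men} and Aizenman and Grimmett~\cite{AG}, and \cite{HL} follows
its continuum version due to Franceschetti, Penrose and Rosoman~\cite{FPR}. The
existence theory of~\cite{HL} was later generalized in~\cite{BH}, but we are not
aware of a second proof of the uniqueness theorem.

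The difficulty of the method is geometric. Two clusters arrive near a pivotal
ball in arbitrary position, and the usual argument prolongs them, without any
contact, to a single place where the connection can be cut. This step is delicate
even on lattices, see Balister, Bollob\'as and Riordan~\cite{BBR}. In the appendix
of~\cite{HL} it takes a radial exploration of the Poisson process, four geometric
lemmas, and separate cases for the position of the clusters and of the pivotal
ball. The rest of the construction is referred to~\cite{FPR}.

The new observation here is that the clusters need not be prolonged at all. We
clear a large round hole and place a ring of balls along its boundary. Each ball
of the ring that sticks out of the hole is dispensable, because of a heavier
partner sheltered inside the hole. Thus all contacts between the ring and the
outside disappear with the dispensable balls, whatever the outside looks like. It
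remains only to make the ring reach both clusters, and one of three fixed radii of
the hole always achieves this. Apart from $0<\gc<\infty$, the only results that we
quote are the two standard derivative formulas in~\eqref{russoEq}.

In Section~\ref{thmSec} we reduce Theorem~\ref{mainThm} to a differential
inequality. Section~\ref{lemSec} constructs the ring and proves that inequality.

\section{Proof of Theorem~\ref{mainThm}}
\label{thmSec}

By scaling, we assume that the largest point of the support of $\nu$ is $1$. From
now on, all balls in a configuration have radius at most $1$. The following notion
comes from \cite[Section~5]{HL}.

\begin{definition}
\label{dispDef}
Let $K,K'$ be balls of a configuration $\varphi$. We say that $K'$
\emph{dominates} $K$ in $\varphi$ if $h(K')>h(K)$ and every ball of $\varphi$ that
hits $K'$, including $K'$ itself, also hits $K$. A ball that is dominated by some
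other ball is \emph{dispensable} in $\varphi$.
\end{definition}

Whether $K$ is dispensable depends only on the balls centered within distance $4$
of the center of $K$. Let $\Phi'$ be the set of balls of $\Phi$ that are not
dispensable in $\Phi$.

\begin{proposition}
\label{percProp}
There is $\gu>\gc$ such that for each $\gamma<\gu$, almost surely, $\Phi'$ does
not percolate.
\end{proposition}

We first derive the theorem. The uniqueness part is the argument of
\cite[Section~5]{HL}, and the existence part is a standard compactness argument.

\begin{proof}[Proof of Theorem~\ref{mainThm}]
Let $\gamma<\gu$. Almost surely, $\Phi'$ does not percolate and no two balls of
$\Phi$ are tangent, so that hard-core subsets consist of disjoint balls. Moreover,
distinct finite subsets of $\Phi$ almost surely have distinct total weights, since
given the centers the weights are independent and have no atoms. Fix a realization
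with these three properties.

Let $\psi$ be a locally $h$-maximal thinning. If some $K\in\psi$ were dominated by
$K'\in\Phi$, then replacing $K$ by $K'$ would keep $\psi$ hard-core and violate
\eqref{maxEq}. Hence $\psi\subset\Phi'$. For a component $C$ of $\Phi'$, we may
therefore replace $\psi\cap C$ by any hard-core subset of $C$. As $C$ is finite,
\eqref{maxEq} shows that $\psi\cap C$ is the heaviest such subset. This determines
$\psi$ by a measurable and translation-covariant rule.

For existence, take finite sets $\varphi_k\uparrow\Phi$ and let $\psi_k$ be the
heaviest hard-core subset of $\varphi_k$. After passing to a subsequence, the
indicator functions of the $\psi_k$ converge pointwise to that of a hard-core set
$\psi\subset\Phi$. Let $\psi'\subset\Phi$ be hard-core, with $D=\psi\Delta\psi'$
finite and non-empty. For large $k$, the sets $\psi_k$ and $\psi$ agree on the
finitely many balls that hit a ball of $D$, and $D\subset\varphi_k$. Then
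$\psi_k\Delta D$ is a hard-core subset of $\varphi_k$. It is strictly lighter than
$\psi_k$, which is~\eqref{maxEq}.
\end{proof}

To prove Proposition~\ref{percProp}, we interpolate between $\Phi$ and $\Phi'$.
Put $Q_z=z+[0,1)^d$ for $z\in\Z^d$. For $\eta\subset\Z^d$, let $\varphi^\eta$ be
obtained from $\varphi$ by deleting the balls that are dispensable in $\varphi$ and
centered in $\bigcup_{z\in\eta}Q_z$. For $\ell\ge200$ and $n\ge\ell+300$, put
\[
S=\{y\in\R^d:|y|\le\ell\},\qquad T=\{y\in\R^d:|y|\ge n\}.
\]
Both sets are connected. A ball of radius at most $103$ contains neither of them
and cannot hit both. A \emph{chain} is a finite sequence of sets in which
consecutive members intersect. A configuration $\varphi$ \emph{crosses} if there
is a chain $S,K_1,\dots,K_k,T$ with $K_1,\dots,K_k\in\varphi$. Let
\[
f(\varphi,\eta)=\mathbf 1\{\varphi^\eta\text{ crosses}\}.
\]
This function is decreasing in $\eta$. It depends only on finitely many sites of
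$\Z^d$ and on the balls centered within distance $n+5$ of the origin.

Now let $\eta$ contain each site with probability $q$, independently of the other
sites and of $\Phi$, and put $\theta(\gamma,q)=\E f(\Phi,\eta)$. Then $\theta$ is
decreasing in $q$. It is a polynomial in $q$ whose coefficients are smooth in
$\gamma$.

\begin{lemma}
\label{diffLem}
There is $M\in(0,\infty)$, not depending on $\ell$ and $n$, such that
\[
\frac{\partial\theta}{\partial\gamma}\le-M\frac{\partial\theta}{\partial q}
\qquad\text{on }[\gc/2,2\gc]\times[1/3,2/3].
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{percProp}]
Put $\delta=\min\{\gc/2,1/(3M)\}$ and $\gu=\gc+\delta$. Since $\Phi'\subset\Phi$,
we may assume that $\gamma\in[\gc,\gu)$. By Lemma~\ref{diffLem}, $\theta$ does not
increase along the segment from $(\gamma-\delta,1/3)$ to $(\gamma,2/3)$. Therefore
\[
\P(\Phi'\text{ crosses})=\theta(\gamma,1)\le\theta(\gamma,2/3)
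\le\theta(\gamma-\delta,1/3)\le\theta(\gamma-\delta,0).
\]
The last term is the crossing probability of the Boolean model of intensity
$\gamma-\delta<\gc$, so it tends to $0$ as $n\to\infty$. Hence, almost surely, no
infinite component of $\Phi'$ hits $S$. Letting $\ell\to\infty$ finishes the proof.
\end{proof}

\section{Proof of Lemma~\ref{diffLem}}
\label{lemSec}

Throughout this section $\gamma\in[\gc/2,2\gc]$ and $q\in[1/3,2/3]$. We work around
a point $x\in\R^d$ and abbreviate $B_r=B_r(x)$. The hole is a ball $B_R$ with
\[
R\in\cR=\{100,\ 100.7,\ 101.4\},
\]
and the ring reaches out to the sphere $\partial B_{R+1.4}$. A \emph{great circle}
of this sphere is its intersection with a two-dimensional plane through $x$. Any
two points of the sphere lie on a great circle.

\subsection{The ring}
Let $\Gamma$ be a great circle of $\partial B_{R+1.4}$. We call a finite
configuration $\xi$ a \emph{$\Gamma$-ring} if
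\begin{enumerate}
\item[(i)] the balls of $\xi$ cover $\Gamma$, and
\item[(ii)] each ball of $\xi$ that is not contained in $B_R$ is dominated in $\xi$
by a ball contained in $B_R$.
\end{enumerate}
Figure~\ref{ringFig} shows the rings that we construct.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[black!15] (0,0.6) circle (1);
\fill[black!35] (0,-1.05) circle (1);
\foreach \k in {-3,...,3}{
  \draw[black!55] (1.06*\k,0.6) circle (1);
  \draw[black!55] (1.06*\k,-1.05) circle (1);
}
\draw[thick] (0,0.6) circle (1);
\draw[thick] (0,-1.05) circle (1);
\draw[very thick] (-3.7,1.4)--(3.7,1.4);
\draw[thick,dashed] (-4.4,0)--(4.4,0);
\node[right] at (4.0,1.4) {$\Gamma$};
\node[right] at (4.4,0) {$\partial B_R$};
\node[above] at (0,1.6) {$K_j$};
\node[below] at (0,-2.05) {$K_j'$};
\end{tikzpicture}
\caption{A piece of the ring, drawn without curvature. The hole lies below the
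dashed line. Every ball that hits $K_j'$ also hits $K_j$.}
\label{ringFig}
\end{figure}

\begin{lemma}
\label{ringLem}
There is $c>0$, depending only on $d$, $\nu$ and $h$, such that for every
$R\in\cR$ and every great circle $\Gamma$ of $\partial B_{R+1.4}$, the balls of
$\Phi$ that hit $B_R$ form a $\Gamma$-ring with probability at least $c$.
\end{lemma}

\begin{proof}
Put $\alpha=\pi/300$. In the plane of $\Gamma$, take unit vectors $e_j$ at angles
$j\alpha$, where $j\in\Z/600\Z$, and set
\[
a_j=x+(R+0.6)e_j,\qquad b_j=x+(R-1.05)e_j.
\]
Unit vectors $e,e'$ at an angle $\beta\in[0,\pi]$ satisfy
$|se-te'|^2=(s-t)^2+4st\sin^2(\beta/2)$. Thus, for $s,t\in[98,103]$,
\[
196\sin(\beta/2)\le|se-te'|\le\sqrt{(s-t)^2+(103\beta)^2}.
\]
Since $103\alpha<1.08$ and $196\sin\alpha>2.05$, the $1200$ points $a_j,b_j$ are
more than $1$ apart, and
\begin{enumerate}
\item[(a)] each point of $\Gamma$ is within $\sqrt{0.8^2+0.54^2}<0.97$ of some
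$a_j$,
\item[(b)] $a_j$ is within $\sqrt{1.65^2+1.08^2}<1.98$ of $a_k$ and $b_k$ if
$k\in\{j-1,j,j+1\}$,
\item[(c)] $b_j$ is farther than $2.05$ from $a_k$ and $b_k$ if
$k\notin\{j-1,j,j+1\}$.
\end{enumerate}

Let $\varepsilon=0.001$. We have $\nu([1-\varepsilon,1])>0$, and the level sets of
$h$ are $\nu$-null. So there is $t_0$ such that both
\[
I=\{r\in[1-\varepsilon,1]:h(r)<t_0\}\quad\text{and}\quad
I'=\{r\in[1-\varepsilon,1]:h(r)>t_0\}
\]
have positive $\nu$-measure. For each $j$, let $K_j$ be any ball with center in
$B_\varepsilon(a_j)$ and radius in $I$, and let $K_j'$ be any ball with center in
$B_\varepsilon(b_j)$ and radius in $I'$. All these balls hit $B_R$, and
$K_j'\subset B_R$. By (a), the $K_j$ cover $\Gamma$. By (c), those of the $1200$
balls that hit $K_j'$ have index $j-1$, $j$ or $j+1$, and by (b) they hit $K_j$.
Hence $K_j'$ dominates $K_j$, and the $1200$ balls form a $\Gamma$-ring.

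Let $\kappa_d$ be the volume of the unit ball. The probability that $\Phi$ contains
exactly one ball of each of these $1200$ disjoint types, and no other ball hitting
$B_R$, is at least
\[
c=\exp(-2\gc\kappa_d103^d)\,(\gc\kappa_d\varepsilon^d/2)^{1200}\,
(\nu(I)\nu(I'))^{600}.\qedhere
\]
\end{proof}

\subsection{The radius of the hole}
For a configuration $\psi$, let $\psi_R$ be the set of its balls that miss $B_R$.
The \emph{$S$-cluster} of $\psi_R$ is the union of $S$ and of all balls occurring
in chains $S,K_1,\dots,K_k$ with $K_1,\dots,K_k\in\psi_R$. The \emph{$T$-cluster}
is defined in the same way.

\begin{lemma}
\label{radLem}
Let $K$ be a ball with center $x$ and radius at most $1$. If $\psi\cup\{K\}$
crosses and $\psi$ does not, then there is $R\in\cR$ such that the $S$-cluster and
the $T$-cluster of $\psi_R$ both hit $\partial B_{R+1.4}$.
\end{lemma}

\begin{proof}
There is a chain from $S$ to $K$ whose intermediate members belong to $\psi$. For
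$R\in\cR$, consider the first member that hits $B_R$. It is either $S$, or a ball
of diameter at most $2$ that hits the $S$-cluster of $\psi_R$. In both cases this
cluster hits $B_{R+2}$.

Call $R$ \emph{bad for $S$} if the $S$-cluster of $\psi_R$ misses $B_{R+1.4}$.
Suppose that $R$ is bad for $S$, and let $R'\in\cR$ be larger than $R$. As
$R'\le R+1.4$, enlarging the hole to $B_{R'}$ removes no ball of the cluster. So
the $S$-cluster of $\psi_{R'}$ still hits $B_{R+2}\subset B_{R'+1.4}$, and $R'$ is
not bad for $S$.

Thus at most one of the three radii is bad for $S$, and likewise at most one is bad
for $T$. For a remaining radius $R$, both clusters hit $B_{R+1.4}$. They are
connected and not contained in this ball, so they hit its boundary.
\end{proof}

\subsection{Comparison of the derivatives}
For a finite set $A\subset\Z^d$, let
\[
p(A)=\E\big[f(\Phi,\eta\setminus A)-f(\Phi,\eta\cup A)\big].
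\]
This is the probability that $A$ is \emph{pivotal}, meaning that
$\Phi^{\eta\setminus A}$ crosses and $\Phi^{\eta\cup A}$ does not. Recall that $f$
is bounded and depends only on a set of balls of finite $\mu$-measure and on
finitely many sites. For such a function, the Poisson perturbation formula
\cite[Chapter~19]{LP} and Russo's formula \cite[Section~2.4]{Gri} state that
\begin{equation}
\label{russoEq}
\frac{\partial\theta}{\partial\gamma}
=\int\E\big[f(\Phi\cup\{K\},\eta)-f(\Phi,\eta)\big]\,\mu(\dd K),
\qquad
-\frac{\partial\theta}{\partial q}=\sum_{y\in\Z^d}p(\{y\}).
\end{equation}
The first formula requires no monotonicity in $\Phi$.

\begin{proof}[Proof of Lemma~\ref{diffLem}]
Put $W_z=z+\{-110,\dots,110\}^d$, a set of $w=221^d$ sites. We claim that every
ball $K$ with center $x\in Q_z$ and radius at most $1$ satisfies
\begin{equation}
\label{keyEq}
\E\big[f(\Phi\cup\{K\},\eta)-f(\Phi,\eta)\big]\le(1+3/c)\,p(W_z).
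\end{equation}

Write $W=W_z$. Adding balls that hit $B_{102}$ can affect the dispensability only
of balls centered in $B_{107}$, and $B_{107}$ is covered by the cubes $Q_y$ with
$y\in W$. Hence, for every configuration $\varphi$ and every finite configuration
$\xi$ of balls hitting $B_{102}$,
\begin{equation}
\label{locEq}
(\varphi\cup\xi)^{\eta\setminus W}=\varphi^{\eta\setminus W}\cup\xi.
\end{equation}
Put $\psi=\Phi^{\eta\setminus W}$, and let $F$ be the event that $\psi\cup\{K\}$
crosses and $\psi$ does not. By monotonicity in $\eta$ and by~\eqref{locEq}, the
left-hand side of~\eqref{keyEq} is at most
\[
\E\big[f(\Phi\cup\{K\},\eta\setminus W)-f(\Phi,\eta\cup W)\big]=\P(F)+p(W).
\]
For $R\in\cR$, let $F_R$ be the event that $\psi_R$ does not cross and that its
$S$-cluster and $T$-cluster both hit $\partial B_{R+1.4}$. By Lemma~\ref{radLem},
the three events $F_R$ cover $F$. So \eqref{keyEq} follows once we show that
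$p(W)\ge c\,\P(F_R)$ for each $R$.

Let $\xi=\Phi\setminus\Phi_R$ be the set of balls of $\Phi$ that hit $B_R$. It is
independent of $(\Phi_R,\eta)$. By~\eqref{locEq}, we have
$\psi_R=(\Phi_R)^{\eta\setminus W}$ and $\psi=\psi_R\cup\xi$. In particular, $F_R$
is determined by $(\Phi_R,\eta)$. Fix a value of $(\Phi_R,\eta)$ for which $F_R$
occurs, and choose a great circle $\Gamma$ of $\partial B_{R+1.4}$ that hits both
clusters. By Lemma~\ref{ringLem}, $\xi$ is a $\Gamma$-ring with probability at
least $c$. We check that $W$ is then pivotal.

First, $\psi=\psi_R\cup\xi$ crosses, because the connected set $\Gamma$ hits both
clusters and is covered by the finitely many closed balls of $\xi$. Second, a ball
contained in $B_R$ hits no ball of $\Phi_R$. Therefore, by (ii), each ball of $\xi$
that is not contained in $B_R$ is dispensable in the whole of $\Phi$, and it is
absent from $\Phi^{\eta\cup W}$. Thus every ball of $\Phi^{\eta\cup W}$ either
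belongs to $\psi_R$ or is contained in $B_R$. Balls of these two kinds do not
intersect, so a chain from $S$ to $T$ could use only one kind. But $\psi_R$ does
not cross, and $B_R$ does not hit both $S$ and $T$. Hence $\Phi^{\eta\cup W}$ does
not cross. Integrating over $(\Phi_R,\eta)$ gives $p(W)\ge c\,\P(F_R)$, which
proves~\eqref{keyEq}.

Finally, we pass from $W$ to single sites by switching them one at a time, as
in~\cite{AG}; see also \cite[Section~2]{BBR}. Fix a value of
$(\Phi,\eta\setminus W)$ for which $W$ is pivotal, and add the sites of $W$ to
$\eta\setminus W$ one by one. Some step destroys the crossing. So there are
$A\subset W$ and $y\in W$ such that $\{y\}$ is pivotal when $\eta\cap W=A$, an
event of conditional probability at least $3^{-w}$. Consequently,
\[
p(W)\le3^w\sum_{y\in W}p(\{y\}).
\]
The balls centered in $Q_z$ have $\mu$-measure $1$, and each site lies in exactly
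$w$ of the sets $W_z$. With \eqref{russoEq} and~\eqref{keyEq}, we obtain
\[
\frac{\partial\theta}{\partial\gamma}
\le(1+3/c)\sum_{z\in\Z^d}p(W_z)
\le(1+3/c)\,w\,3^w\sum_{y\in\Z^d}p(\{y\})
=-M\frac{\partial\theta}{\partial q},
\]
where $M=(1+3/c)\,w\,3^w$.
\end{proof}

\end{document}
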